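\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\Kh}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}
\title{On Invariant Tensors and Exceptional Loci of Nori Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
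\begin{abstract}
We prove that the motivic Galois group of a mixed Nori motive is cut out by its motivic tensors if Tate twists are allowed, and we determine exactly when the twists can be omitted. This settles a problem posed by Terenzi \cite{Te2}. We also prove that the exceptional locus of a motivic local system lies in the Hodge locus, and that the converse holds for weakly non-factor special subvarieties.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $V$ be a mixed Hodge structure over $\Q$. Its {\em Mumford--Tate group} is the Tannaka dual of the category generated by $V$. It also has a concrete description: it is cut out by the Hodge classes in the spaces
\[ V^{\otimes a}\otimes (V^\vee)^{\otimes b}(n)\ . \]
Hence in a family the group drops precisely where new Hodge tensors appear.

A Nori motive $M$ over a field $k\subset\C$ has a Tannaka dual as well, its motivic Galois group $G(M)$. If $M$ is pure, the group is reductive and therefore determined by its invariants. In general it is not reductive, and a non-reductive group need not be determined by its invariants. Terenzi states it as an open problem whether motivic Galois groups always are (\cite{Te2}, Introduction). The problem can be read with or without Tate twists, and the two readings have different answers.

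\begin{defn}\label{tensors}
Let $M$ be a Nori motive with Betti realization $V$.
\begin{enumerate}
\item A {\em motivic tensor} of $M$ is the image of $1$ under the Betti realization of a morphism
\[ \Q\to M^{\otimes a}\otimes (M^\vee)^{\otimes b}(n)\ . \]
It is {\em untwisted} if $n=0$. Let $S(M)\subset\GL(V)$ be the subgroup fixing all untwisted motivic tensors.
\item The {\em degree} of $M$ is $\deg M=\sum_i i\cdot\dim\Gr^W_iV$.
\item We call $M$ {\em balanced} if $\deg M=0$ and $\deg N\leq 0$ for all submotives $N\subset M$.
\end{enumerate}
\end{defn}

Our first result (see Theorems \ref{twisted} and \ref{untwisted}) answers both questions.

\begin{thm}\label{introA}
Let $M$ be a Nori motive over a subfield of $\C$.
\begin{enumerate}
\item $G(M\oplus\Q(1))$ is the subgroup of $\GL(V)\times\G_m$ fixing all motivic tensors of $M$.
\item We have $G(M)\neq S(M)$ if and only if $M$ is balanced and not pure.
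\item Balanced motives form a neutral Tannakian category. If $M$ is balanced, then $S(M)$ is its Tannaka dual in this category.
\end{enumerate}
\end{thm}

The exception in (2) occurs already over $\Q$, for instance for the tensor product of a non-split Kummer motive with $H^1$ of an elliptic curve. The same criterion holds for mixed Hodge structures, so the twists cannot be dropped there either.

Now let $M$ be a motivic local system on a smooth connected quasi-projective complex variety $X$. The points where the motivic Galois group of the fiber drops form the {\em exceptional locus} $\EL(M)$. The points where the Mumford--Tate group drops form the {\em Hodge locus} $\HL(M)$. The two are expected to agree, and both inclusions are left open in \cite{Te2}. Terenzi also asks for a description of $\EL(M)$ by tensors, for a comparison in positive period dimension, and for a version with single classes. We prove the following (see Theorems \ref{inclusion} and \ref{converse}; the terms are explained in Definition \ref{special}).

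\begin{thm}\label{introB}
\begin{enumerate}
\item A point $x$ lies in $\EL(M)$ if and only if some motivic tensor of $M_x$ has infinite monodromy orbit.
\item We have $\EL(M)\subset\HL(M)$. Moreover, every motivically special subvariety is Hodge special.
\item Every Hodge special subvariety which is weakly non-factor is motivically special.
\end{enumerate}
\end{thm}

The comparison in positive period dimension is Corollary \ref{positive}, and single classes are treated in Theorem \ref{classes}. If $X$ and $M$ have models over $k$, then the subvarieties in (3) are defined over $\bar k$ (Corollary \ref{fields}). For pure variations this is a theorem of Klingler, Otwinowska and Urbanik \cite{KOU}, and Charles \cite{Ch} has a result of this kind for zero loci of normal functions. Here $M$ may have any number of weights.

The proofs are short and use several known ideas. Theorem \ref{introA} (1) combines the polarizability of pure motives with Deligne's argument for Mumford--Tate groups (\cite{De1} \S 3). Moonen \cite{Mo} and Andr\'e \cite{An3} argue similarly for Galois representations. The stability of balanced motives under tensor products is proved with Kempf's instability flag, following Ramanan--Ramanathan \cite{RR} and Totaro \cite{To}. Proper subgroups with the same invariants as the ambient group were studied by Bien and Borel \cite{BB}. The link between exceptional points and monodromy goes back to Andr\'e (\cite{An1}, \cite{An2} \S 5), and the use of normal subgroups in Theorem \ref{introB} (3) is modeled on \cite{KOU} and on Kreutz \cite{Kr}.

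Section \ref{sect1} collects the results that we quote. Section \ref{sect2} proves Theorem \ref{introA} and applies it to relations between formal periods. Section \ref{sect3} treats families. Appendix \ref{sectA} contains the argument from invariant theory, which does not involve motives. Appendix \ref{sectB} checks an integrality hypothesis.

We do not prove the inclusion $\HL(M)\subset\EL(M)$ in general. By Proposition \ref{limit}, the case of rank two on $\G_m$ would already imply a form of Deligne's conjecture on extensions of $\Q$ by $\Q(1)$.

\section{Essentials of Motivic Galois Groups}\label{sect1}
The following conventions are used throughout.
\begin{itemize}
\item Varieties are quasi-projective, and motives have rational coefficients.
\item Algebraic groups and their representations are defined over $\Q$. Reductive groups need not be connected.
\item $\Mh(k)$ is the category of Nori motives over $k\subset\C$, and $H_B$ is the Betti realization.
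\item $\langle M\rangle$ is the Tannakian subcategory generated by $M$.
\item $M^+=M\oplus\Q(1)$.
\end{itemize}

\subsection*{Motives over a field}

\begin{thm}[Nori, Arapura]\label{nori}
\begin{enumerate}
\item $\Mh(k)$ is neutral Tannakian with fiber functor $H_B$. This functor factors through an exact tensor functor to mixed Hodge structures.
\item The weight filtration of $H_B(M)$ is a filtration by submotives. The direct sums of pure objects form a category equivalent to Andr\'e's category of motives for motivated cycles.
\end{enumerate}
\end{thm}

The Tannakian property is proved in \cite{HM1} \S 1 for $k=\Q$. For the general case and the remaining assertions, see \cite{HM2} Chapters 9 and 10, and \cite{Ar} \S 6.

We write $G(M)\subset\GL(H_B(M))$ for the Tannaka dual of $\langle M\rangle$. It contains the Mumford--Tate group $\MT(M)$. Deligne's bigrading $I^{p,q}$ of a mixed Hodge structure is functorial and compatible with tensor products. Letting $z$ act on $I^{p,q}$ by $z^{p+q}$ therefore defines a cocharacter $w$ of $G(M)_\C$. It satisfies
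\begin{equation}\label{cochar}
\det\bigl(w(z)\,|\,H_B(N)_\C\bigr)=z^{\deg N}\qquad\text{for all } N\in\langle M\rangle\ .
\end{equation}

\begin{lemma}\label{rankone}
Let $L\in\Mh(k)$ have rank one and degree $d$. Then $L^{\otimes 2}\cong\Q(-d)$.
\end{lemma}
\begin{proof}
The motive $L$ is simple and pure of weight $d$. By Theorem \ref{nori} it is a direct summand of $H^i(Y)(n)$ with $Y$ smooth, projective and connected, and $d=i-2n$. Cup product, trace and the projectors of the Lefschetz decomposition are morphisms of Andr\'e motives \cite{An2}. Hence so is the usual polarization
\[ H^i(Y)(n)\otimes H^i(Y)(n)\to\Q(-d)\ . \]
A polarization is non-degenerate on every Hodge substructure. Its restriction to $L\otimes L$ is thus a non-zero morphism between objects of rank one.
\end{proof}

For $a\in k^*$ we denote by $K_a$ the Kummer extension
\[ 0\to\Q(1)\to K_a\to\Q\to 0\ . \]
The extension $K_{ab}$ is the Baer sum of $K_a$ and $K_b$. The class of $K_a$ as an extension of Hodge structures is $\log a\in\C/2\pi i\Q$.

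\subsection*{Motivic local systems}
Let $X$ be a smooth connected complex variety. The Nori motivic local systems on $X$ form a neutral Tannakian category (\cite{IM}, \cite{Te1} \S 6), which is $\Mh(\C)$ if $X$ is a point. Pull-backs are exact tensor functors. So is the Hodge realization to admissible graded-polarizable variations of mixed Hodge structure, and it commutes with pull-backs \cite{Tu}. The $K_x$ are the fibers of a motivic local system $\Kh$ on $\G_m$.

Let $M$ be a motivic local system, $V$ the underlying local system and $x\in X(\C)$. We consider three subgroups of $\GL(V_x)$:
\[ G_x=G(M_x),\qquad \MT_x=\MT(M_x),\qquad \Pi_x\ , \]
where $\Pi_x$ is the Zariski closure of the monodromy group. Its identity component is $\Pi^0_x$. We write $\Pi^0_x(X)$ if the base has to be specified.

\begin{thm}\label{fixed}
The group $G_x$ normalizes $\Pi_x$. The Tannaka dual of $\langle M\rangle$ at $x$ is $\Pi_x\cdot G_x$. The Tannaka dual at $x$ of the admissible variation attached to $M$ is $\Pi_x\cdot\MT_x$.
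\end{thm}

These statements are the images in $\GL(V_x)$ of the split homotopy exact sequences. The motivic sequence is due to Nori and Ayoub \cite{Ay} over function fields and to Jacobsen \cite{Ja} in the form used here. For the Hodge theoretic sequence, see \cite{DE}.

\begin{thm}[Andr\'e, \cite{An1} Lemma 4 and Theorem 1]\label{andre}
For all $x$ outside a meager subset of $X(\C)$, the group $\Pi^0_x$ is a normal subgroup of the derived group of $\MT_x$.
\end{thm}

Andr\'e assumes that monodromy preserves a lattice. This holds here by Lemma \ref{lattice}. The derived group of a connected group has unipotent solvable radical, and so does each of its connected normal subgroups. Hence $\Pi^0_x$ has no non-trivial characters. By parallel transport this is true for every $x$.

\begin{defn}\label{loci}
\begin{enumerate}
\item A motivic local system is {\em Artin} if it becomes a sum of copies of $\Q$ on a finite \'etale cover. Let $G^\odot_x$ be the subgroup of $\Pi_xG_x$ acting trivially on all Artin objects of $\langle M\rangle$. Following \cite{Te2}, we put
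\[ \EL(M)=\{x\in X(\C)\mid G_x\neq G^\odot_x\}\ . \]
\item $\HL(M)$ is the set of $x\in X(\C)$ at which $\dim\MT_x$ is not maximal.
\end{enumerate}
\end{defn}

\begin{thm}[Terenzi, \cite{Te2}]\label{terenzi}
Suppose that $X$ and $M$ have models over $k\subset\C$. Then $\EL(M)$ is a countable union of strict closed subvarieties defined over $\bar k$. The $\bar k$-subvarieties contained in $\EL(M)$ are permuted by $\mathrm{Gal}(\bar k/k)$.
\end{thm}

\section{Main Theorem}\label{sect2}
A subgroup is cut out by its invariants as soon as its stable lines can be inverted. We state this abstractly and then apply it three times. The lemma is a variant of \cite{De1} Proposition 3.1 and Remark 3.2.

Let $V$ be a finite dimensional $\Q$-vector space and let $H$ be $\GL(V)$ or $\GL(V)\times\G_m$. By a {\em tensor space} we mean $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$, twisted in the second case by a character of $\G_m$.

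\begin{lemma}\label{lines}
Let $G\subset H$ be a closed subgroup. Assume that for every $G$-stable line $L$ in a representation of $H$ there are $n\geq1$ and a $G$-stable line $L'$ in a representation of $H$ such that $G$ acts trivially on $L^{\otimes n}\otimes L'$. Then $G$ is the subgroup of $H$ fixing all $G$-invariant elements of tensor spaces.
\end{lemma}
\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of a line $L$ in a representation of $H$. Choose $n$ and $L'$ as in the hypothesis, and generators $l\in L$, $l'\in L'$. Then $t=l^{\otimes n}\otimes l'$ is $G$-invariant. An element of $H(\C)$ fixing the decomposable tensor $t$ preserves the line spanned by each factor, hence lies in $G(\C)$. Group schemes in characteristic zero are reduced, so $G$ is the stabilizer of $t$.

As $H$ is reductive, the representation containing $t$ embeds into a finite sum of tensor spaces. The components of $t$ are $G$-invariant and cut out $G$.
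\end{proof}

\begin{thm}\label{twisted}
Let $M\in\Mh(k)$ and $V=H_B(M)$. Then $G(M^+)$ is the subgroup of $\GL(V)\times\G_m$ fixing all motivic tensors of $M$. Its image in $\GL(V)$ is $G(M)$.
\end{thm}
\begin{proof}
By Tannaka duality, the invariants of $G(M^+)$ in tensor spaces are the motivic tensors. A stable line $L$ is a motive of rank one, say of degree $d$. The line $L'=\Q(d)$ is a representation of $\GL(V)\times\G_m$, and $L^{\otimes2}\otimes L'$ is trivial by Lemma \ref{rankone}. Hence Lemma \ref{lines} applies. The last assertion holds because both groups are images of the Tannaka dual of $\Mh(k)$.
\end{proof}

We turn to untwisted tensors. Let $\Bh(k)\subset\Mh(k)$ be the full subcategory of balanced motives. Note that it is not closed under submotives.

\begin{prop}\label{balanced}
$\Bh(k)$ is closed under direct sums, kernels, cokernels, duals and tensor products. Hence it is neutral Tannakian with fiber functor $H_B$.
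\end{prop}
\begin{proof}
The degree is additive in short exact sequences. Let $M$ and $M'$ be balanced. A submotive of $M\oplus M'$ is an extension of a submotive of $M'$ by a submotive of $M$, so $M\oplus M'$ is balanced. Quotients of $M$ have non-negative degree, so $M^\vee$ is balanced.

If $N\subset M$ has degree zero, then $N$ is balanced. So is $M/N$, because a submotive of $M/N$ has the same degree as its preimage. Now let $f:M\to M'$ be a morphism. The degrees of its kernel and image are non-positive and add up to zero. Hence both vanish, and the kernel and cokernel of $f$ are balanced.

Finally, apply Proposition \ref{semistable} to $G(M\oplus M')$ and the cocharacter (\ref{cochar}). It shows that $(M\oplus M')^{\otimes2}$ is balanced. The motive $M\otimes M'$ is the kernel of an idempotent endomorphism of this object.
\end{proof}

\begin{thm}\label{untwisted}
Let $M\in\Mh(k)$.
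\begin{enumerate}
\item If $M$ is not balanced, then $S(M)=G(M)$.
\item If $M$ is balanced, then $S(M)$ is the Tannaka dual of the Tannakian subcategory of $\Bh(k)$ generated by $M$.
\item If $M$ is balanced, then $S(M)=G(M)$ if and only if $M$ is pure.
\end{enumerate}
\end{thm}
\begin{proof}
Put $V=H_B(M)$.

(1) We first find $G(M)$-stable lines of positive and of negative degree in representations of $\GL(V)$. If $\deg M\neq0$, take $\det M$ and its dual. Otherwise there is $N\subset M$ with $\deg N>0$. Then $M$ has a positive weight, hence also a negative one. We take the lines $\det N$ and $\det W_{-1}M$ in the exterior algebra of $V$.

Let $L$ be a stable line of degree $d$. If $d=0$, then $L^{\otimes2}$ is trivial by Lemma \ref{rankone}. If $d\neq0$, choose a stable line $L_1$ as above whose degree $d_1$ has the opposite sign. Then $L^{\otimes|d_1|}\otimes L_1^{\otimes|d|}$ has degree zero, so its square is trivial. We conclude by Lemma \ref{lines}.

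(2) Let $G'\subset\GL(V)$ be the Tannaka dual formed in $\Bh(k)$. As $\Bh(k)$ is a full subcategory, the invariants of $G'$ in tensor spaces are the untwisted motivic tensors. A representation of $G'$ of dimension one is a motive of rank one and degree zero, so its square is trivial. Lemma \ref{lines} gives $G'=S(M)$.

(3) Suppose that $M$ is pure. Then all objects of $\langle M\rangle$ are pure of weight zero, hence balanced. So $M$ generates the same category in $\Bh(k)$ and in $\Mh(k)$.

Suppose that $M$ is not pure. As $\deg M=0$, the submotive $W_{-1}M$ is non-zero and has negative degree. It is not an object of $\Bh(k)$. By (2), the subspace $W_{-1}V$ is not stable under $S(M)$, whereas it is stable under $G(M)$.
\end{proof}

\begin{ex}\label{firstex}
Let $E$ be an elliptic curve over $\Q$ and $M=K_2\otimes H^1(E)$. This is an extension of the simple motive $H^1(E)$ of weight $1$ by the simple motive $H^1(E)(1)$ of weight $-1$. It does not split: otherwise the direct summand $K_2$ of $M\otimes H^1(E)^\vee$ would be semisimple. The only proper non-zero submotive is therefore $W_{-1}M$, which has degree $-2$.

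Thus $M$ is a simple object of $\Bh(\Q)$. The group $S(M)$ has a faithful irreducible representation and is reductive. The group $G(M)$ is not reductive.
\end{ex}

\begin{rem}
A rational Hodge structure of rank one is a Tate structure. Hence the proofs of Proposition \ref{balanced} and Theorem \ref{untwisted} apply without change to mixed Hodge structures and their Mumford--Tate groups.
\end{rem}

\subsection*{Relations between formal periods}
Let $P(k)$ be the algebra of formal periods over $k$, with the formal period $2\pi i$ inverted. By a theorem of Nori, its spectrum is the torsor of tensor isomorphisms $H_\dR\to H_B\otimes k$ on $\Mh(k)$. The proof is given in \cite{HM1} \S\S 2--3 for $k=\Q$ and in \cite{HM2} Chapter 13 in general.

Let $I$ be the affine $k$-scheme of pairs $\varphi$ of linear isomorphisms
\[ H_\dR(M)\to H_B(M)\otimes k,\qquad H_\dR(\Q(1))\to H_B(\Q(1))\otimes k\ . \]
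The kernel of $\mathcal{O}(I)\to P(k)$ is the ideal of algebraic relations between $2\pi i$ and the formal periods of $M$. A motivic tensor has a Betti realization $t_B$ and a de Rham realization $t_\dR$.

\begin{cor}
The kernel of $\mathcal{O}(I)\to P(k)$ is generated by the equations $\varphi(t_\dR)=t_B$, where $t$ runs through the motivic tensors of $M$.
\end{cor}
\begin{proof}
The torsor for $\Mh(k)$ is faithfully flat over the torsor $T\subset I$ for $\langle M^+\rangle$. So the kernel is the ideal of $T$. The equations define a closed subscheme $T'\supset T$. Over $\C$, the period isomorphism identifies $I$ with $\GL(V)\times\G_m$, the subscheme $T$ with $G(M^+)$, and $T'$ with the stabilizer of the motivic tensors. Hence $T=T'$ by Theorem \ref{twisted}.
\end{proof}

\section{Exceptional locus and Hodge locus}\label{sect3}
Let $M$ be a motivic local system on a smooth connected complex variety $X$. In this section, subvarieties are closed and irreducible.

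\begin{defn}\label{special}
Let $Z\subset X$ be a subvariety. Put
\[ m(Z)=\max_{z\in Z(\C)}\dim G_z,\qquad h(Z)=\max_{z\in Z(\C)}\dim\MT_z\ . \]
\begin{enumerate}
\item $Z$ is {\em motivically special} if $m(Z')>m(Z)$ for all subvarieties $Z'\supsetneq Z$. It is {\em Hodge special} if the same holds for $h$.
\item A {\em cover} of $Z$ is a morphism $Y\to X$ with image $Z$, where $Y$ is a smooth connected variety. We equip $Y$ with the pull-back of $M$.
\item $Z$ is {\em weakly non-factor} if the following holds for all subvarieties $Z'\supsetneq Z$ and all $X$-morphisms $Y\to Y'$ from a cover of $Z$ to a cover of $Z'$: the group $\Pi^0(Y)$ is not a proper normal subgroup of $\Pi^0(Y')$.
\end{enumerate}
\end{defn}

The last notion is the one of \cite{KOU}, phrased with covers in order to avoid singularities. Morphisms $Y\to Y'$ as in (3) always exist. Indeed, take a resolution $Y'$ of $Z'$, and resolve a component of the preimage of $Z$ which maps onto $Z$.

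\begin{prop}\label{criterion}
Let $x\in X(\C)$.
\begin{enumerate}
\item $G^\odot_x=\Pi^0_xG_x$.
\item $m(X)=\dim\Pi^0_xG_x$, and
\[ x\notin\EL(M)\iff\Pi^0_x\subset G_x\iff\dim G_x=m(X)\ . \]
\item $h(X)=\dim\Pi^0_x\MT_x$, and $x\notin\HL(M)$ if and only if $\Pi^0_x\subset\MT_x$.
\item The complements of both loci are dense in $X(\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $p:X'\to X$ be a connected finite \'etale cover and $x'$ a point above $x$. By Theorem \ref{fixed}, the Tannaka dual of $p^*M$ at $x'$ is $\Pi_{x'}(X')G_x$. The group $\Pi_{x'}(X')$ contains $\Pi^0_x$. Equality holds if $p$ is the Galois cover attached to $\Pi_x/\Pi^0_x$. Hence an object of $\langle M\rangle$ is Artin if and only if $\Pi^0_xG_x$ acts trivially on it.

It remains to check that $\Pi^0_xG_x$ is normal in $\Pi_xG_x$. Take the Galois cover above. A loop $\gamma$ at $x$ lifts to a path between two points above $x$. Transport along this path is an isomorphism of fiber functors on $\langle p^*M\rangle$, and the Tannaka dual at either end point is $\Pi^0_xG_x$. So $\gamma$ normalizes this group, and by density so does $\Pi_x$.

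(2)--(4) By Theorem \ref{fixed} and transport along paths, $\dim\Pi^0_xG_x$ does not depend on $x$. It is at least $\dim G_x$. As $\Pi^0_x$ is connected, equality holds if and only if $\Pi^0_x\subset G_x$. By (1) this means $x\notin\EL(M)$. The same dimension argument applies to $\MT_x$. By Theorem \ref{andre}, we have $\Pi^0_x\subset\MT_x\subset G_x$ on a dense set, so both bounds are attained there.
\end{proof}

Let $Y$ be a cover of $Z$ and $y\in Y(\C)$ a point above $z$. The proposition, applied to $Y$, gives
\begin{equation}\label{dims}
m(Z)=\dim\Pi^0_y(Y)G_z,\qquad h(Z)=\dim\Pi^0_y(Y)\MT_z\ .
\end{equation}

\begin{thm}\label{inclusion}
\begin{enumerate}
\item We have $x\in\EL(M)$ if and only if some motivic tensor of $M_x$ has infinite orbit under $\pi_1(X(\C),x)$.
\item We have $\EL(M)\subset\HL(M)$.
\item Every motivically special subvariety is Hodge special.
\end{enumerate}
\end{thm}
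\begin{proof}
(1) A tensor has finite orbit if and only if it is fixed by $\Pi^0_x\times1$. By Theorem \ref{twisted}, this holds for all motivic tensors if and only if $\Pi^0_x\times1\subset G(M_x^+)$. This inclusion implies $\Pi^0_x\subset G_x$.

Conversely, assume $\Pi^0_x\subset G_x$. The kernel of $G(M_x^+)\to G_x$ has the form $1\times C$ with $C\subset\G_m$. The second projection induces a homomorphism $G_x\to\G_m/C$. It is trivial on $\Pi^0_x$, because this group has no non-trivial characters. Hence $\Pi^0_x\times1\subset G(M_x^+)$. Now use Proposition \ref{criterion} (2).

(2) If $x\notin\HL(M)$, then $\Pi^0_x\subset\MT_x\subset G_x$.

(3) Suppose that $Z$ is not Hodge special. Then there are $Z'\supsetneq Z$ and $z\in Z(\C)$ with $\dim\MT_z=h(Z')$. A point above $z$ in a cover of $Z'$ lies outside the Hodge locus of the cover. By (2) it lies outside the exceptional locus, so $\dim G_z=m(Z')$. Hence $m(Z)=m(Z')$.
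\end{proof}

The twists are needed in (1), as the next example shows.

\begin{ex}
Let $E$ be an elliptic curve and
\[ M=(K_2\oplus K_3\oplus\Kh)\otimes H^1(E) \]
on $X=\G_m$. We claim that $6\in\EL(M)$, although every untwisted Hodge tensor of $M_6$ is invariant under monodromy.

Let $\nu_j$ be the nilpotent endomorphism of the $j$-th summand of $V_6$ induced by $\Q\to\Q(1)$, $1\mapsto2\pi i$. Then $\mathrm{Lie}\,\Pi_6=\Q\nu_3$. The third summand of $M_6$ is a subquotient of the sum of the first two. An element of $G_6$ which is trivial on the first two is therefore trivial. Hence $\Pi^0_6\not\subset G_6$, which is the first claim.

The numbers $2$ and $3$ are multiplicatively independent and $K_6$ is the Baer sum of $K_2$ and $K_3$. So the complex Lie algebra of $\MT_6$ contains all elements
\[ s\nu_1+t\nu_2+(s+t)\nu_3\ . \]
It also contains the derivative $\eta$ of $w$, whose eigenvalues are $\pm1$. On the $j$-th summand, $\nu_j$ maps the $(+1)$-eigenspace isomorphically to the $(-1)$-eigenspace. Let $\nu_j^+$ be the inverse, extended by zero.

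For $c_1,c_2,c_3\in\C^*$, the elements $\sum c_j^{-1}\nu_j^+$, $\eta$, $\sum c_j\nu_j$ form an $\mathfrak{sl}_2$-triple. A vector in a finite dimensional representation which is killed by $\eta$ and by one nilpotent member of the triple is also killed by the other. Thus an untwisted Hodge tensor is killed by
\[ s^{-1}\nu_1^++t^{-1}\nu_2^++(s+t)^{-1}\nu_3^+ \]
whenever $st(s+t)\neq0$. The three coefficient functions are linearly independent, so the tensor is killed by each $\nu_j^+$. Using the triples once more, it is killed by all $\sum c_j\nu_j$, hence by $\nu_3$.
\end{ex}

\subsection*{The converse inclusion}

\begin{thm}\label{converse}
Let $Z\subset X$ be a subvariety.
\begin{enumerate}
\item If $Z$ is Hodge special and weakly non-factor, then it is motivically special.
\item Assume that $\Pi^0(Y)$ generates $\Pi^0(X)$ as a closed normal subgroup for some cover $Y$ of $Z$. Then $Z\subset\HL(M)$ if and only if $Z\subset\EL(M)$.
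\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose $Z'\supsetneq Z$ and $m(Z')=m(Z)$. Choose a morphism of covers $Y\to Y'$, and $y\in Y(\C)$ above a point $z$ with $\dim G_z=m(Z)$. The image $y'$ of $y$ is not exceptional in $Y'$, so $\Pi^0_{y'}(Y')\subset G_z$. By Theorem \ref{fixed} for $Y$, the group $G_z$ normalizes $\Pi^0_y(Y)$. Hence $\Pi^0_y(Y)$ is normal in $\Pi^0_{y'}(Y')$.

As $Z$ is weakly non-factor, the two groups are equal. By (\ref{dims}) we get $h(Z)=h(Z')$. This is impossible because $Z$ is Hodge special.

(2) One implication is Theorem \ref{inclusion} (2). For the other, let $z\in Z(\C)$ lie outside $\EL(M)$, and let $y$ be above $z$. Then $\Pi^0_z(X)\subset G_z$ normalizes $\Pi^0_y(Y)$. The hypothesis forces $\Pi^0_y(Y)=\Pi^0_z(X)$. By (\ref{dims}) we have $h(Z)=h(X)$, so $Z\not\subset\HL(M)$.
\end{proof}

\begin{cor}\label{positive}
Assume that $\Pi^0(X)$ is perfect and that the adjoint group of its reductive quotient is $\Q$-simple. Let $Z$ be a subvariety on which the period map of $\Gr^WM$ is not constant. Then $Z\subset\HL(M)$ if and only if $Z\subset\EL(M)$.
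\end{cor}
For pure $M$ the group $\Pi^0(X)$ is semisimple, so perfectness is automatic.
\begin{proof}
The reductive quotient of $\Pi^0(X)$ is the connected monodromy group of $\Gr^WM$, which is semisimple. Let $Y$ be a cover of $Z$. By the theorem of the fixed part, $\Gr^WM$ has infinite monodromy on $Y$. So the normal closure $N$ of $\Pi^0(Y)$ surjects onto the reductive quotient. The group $\Pi^0(X)/N$ is unipotent and perfect, hence trivial. Apply Theorem \ref{converse} (2).
\end{proof}

\begin{cor}\label{fields}
Suppose that $X$ and $M$ have models over $k\subset\C$. Let $Z\subsetneq X$ be motivically special, for instance Hodge special and weakly non-factor. Then $Z$ is defined over $\bar k$, and all its conjugates over $k$ lie in $\HL(M)$.
\end{cor}
\begin{proof}
Let $Z'$ be the smallest subvariety defined over $\bar k$ which contains $Z$, and $U$ its smooth locus. By minimality $Z$ meets $U$. Proposition \ref{criterion} (4), applied to a resolution of $Z'$, shows that $m(Z')$ is attained on $U$.

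If $Z\neq Z'$, then $m(Z)<m(Z')$, hence $Z\cap U\subset\EL(M|_U)$. By Theorem \ref{terenzi} and Baire's theorem, $Z\cap U$ lies in a strict subvariety of $U$ defined over $\bar k$. This contradicts minimality.

Finally $m(Z)<m(X)$, so $Z\subset\EL(M)$. Its conjugates lie in $\EL(M)$ by Theorem \ref{terenzi}, hence in $\HL(M)$.
\end{proof}

\subsection*{Single classes}
Fix a lattice $V_\Z\subset V$, a polarization $Q$ of $\Gr^W_0V$ and $c>0$. Let $\Hdg_c$ be the reduced analytic space of pairs $(x,v)$ with
\[ v\in V_{\Z,x}\cap W_0\cap F^0,\qquad Q(v,v)\leq c\ . \]
It is algebraic and finite over $X$. This is due to Cattani, Deligne and Kaplan \cite{CDK} in the pure case and to Brosnan, Pearlstein and Schnell \cite{BPS} in general. We call $(x,v)$ {\em motivic} if $v$ comes from a morphism $\Q\to M_x$.

\begin{thm}\label{classes}
The motivic pairs form a union of connected components of $\Hdg_c$. In particular, they form an algebraic variety finite over $X$. The image in $X$ of each of its irreducible components is motivically special.
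\end{thm}
\begin{proof}
We first note a deformation principle. Let $f:Y\to X$ be a morphism with $Y$ smooth and connected, and $v$ a flat section of $f^*V$ which is motivic at a point $y$. Then $v$ is fixed by $\Pi_y(Y)G_{f(y)}$. By Theorem \ref{fixed} it comes from a morphism $\Q\to f^*M$, so it is motivic everywhere. Applying this to resolutions of the irreducible components of $\Hdg_c$ gives the first assertion.

Let $C$ be an irreducible component consisting of motivic pairs, with image $Z$. Let $Z'\supset Z$ satisfy $m(Z')=m(Z)$. By Proposition \ref{criterion} (4) for a resolution of $C$, there is $(z,v)\in C$ which lies on no other component and satisfies $\dim G_z=m(Z)$.

Let $Y'$ be a cover of $Z'$ and $y'$ a point above $z$. Then $\Pi^0_{y'}(Y')\subset G_z$ fixes $v$. Hence $v$ extends to a flat section on a connected finite \'etale cover $Y''$ of $Y'$. This section is motivic everywhere, so it defines a holomorphic map $Y''\to\Hdg_c$. The image lies in one irreducible component and contains $(z,v)$. Hence it lies in $C$, and $Z'\subset Z$.
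\end{proof}

\subsection*{The remaining case}
Deligne conjectured that extensions of geometric origin between $1$-motives come from $1$-motives \cite{De2}. Ayoub and Barbieri-Viale \cite{AB} proved this for extensions which are effective in Nori's sense. Equality of the two loci would give such a statement without effectivity.

\begin{prop}\label{limit}
Assume $\HL(M)=\EL(M)$ for all motivic local systems of rank two on $\G_m$. Then every extension of $\Q$ by $\Q(1)$ in $\Mh(\C)$ is a Kummer extension.
\end{prop}
\begin{proof}
Let $N$ be such an extension. After subtracting a Kummer extension, we may assume that its Hodge realization splits. Let $M$ be the Baer sum of $\Kh$ and the constant extension $N$. Then $M_1\cong N$, $\Pi^0_1=\G_a$ and $\MT_1=\G_m$. Hence $1\in\HL(M)=\EL(M)$.

By Proposition \ref{criterion}, the intersection $G_1\cap\G_a$ is a proper subgroup of $\G_a$, so it is trivial. The action on $\Q(1)$ then embeds $G_1$ into $\G_m$. Thus $G_1$ is reductive and $N$ splits.
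\end{proof}

\appendix
\section{Degrees of stable subspaces}\label{sectA}
Let $V$ be a finite dimensional $\Q$-vector space, $G\subset\GL(V)$ a closed subgroup and $w$ a cocharacter of $G_\C$. The degree of a representation $N$ of $G$ is defined by $\det(w(z)\,|\,N_\C)=z^{\deg N}$.

We recall Kempf's theorem for $\SL(V_\C)$. For a cocharacter $\lambda$ with weights $a_1,\dots,a_n$ on $V_\C$, put $\|\lambda\|^2=\sum a_i^2$. Let $b_1>\dots>b_{s+1}$ be the distinct weights, and $V_j$ the sum of the weight spaces for $b_1,\dots,b_j$. Let $P(\lambda)$ be the stabilizer of the flag $V_1\subset\dots\subset V_s$. For a non-zero vector $t$ in a representation, let $\mu(t,\lambda)$ be the least weight of $\lambda$ occurring in $t$.

\begin{thm}[Kempf, \cite{Ke} Theorem 3.4]\label{kempf}
Assume $\mu(t,\lambda)>0$ for some $\lambda$. Then $\mu(t,\lambda)/\|\lambda\|$ attains a maximum on the non-trivial cocharacters. All maximizing cocharacters have the same parabolic subgroup $P_t$, and every maximal torus of $P_t$ contains one of them.
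\end{thm}

\begin{prop}\label{semistable}
Assume $\deg V=0$ and $\deg N\leq0$ for all $G$-stable $\Q$-subspaces $N\subset V$. Then every representation $T$ of $\GL(V)$ has the same two properties.
\end{prop}
\begin{proof}
As $\deg V=0$, the cocharacter $w$ takes values in $\SL(V_\C)$. Hence $\deg T=0$. Passing to exterior powers, it suffices to exclude a $G$-stable line $\Q t\subset T$ of degree $d>0$. For such a line $\mu(t,w)=d$, so Theorem \ref{kempf} applies.

The norm is invariant under conjugation by $\GL(V_\C)$ and under $\mathrm{Aut}(\C)$. The group $P_t$ depends only on the line $\C t$. By uniqueness, its flag $V_1\subset\dots\subset V_s$ is stable under $G(\C)$ and under $\mathrm{Aut}(\C)$. So the $V_j$ are defined over $\Q$ and $G$-stable, and $\deg V_j\leq0$.

In particular $w$ takes values in $P_t$. Choose a maximal torus $A\subset P_t$ containing its image, and a maximizing cocharacter $\lambda$ of $A$. Using an eigenbasis of $V_\C$, we identify the real character and cocharacter spaces of $A$ with the hyperplane $\sum x_i=0$ in Euclidean space $\R^n$.

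Let $\Sigma$ be the set of weights of $A$ occurring in $t$, and $\beta$ the point of its convex hull closest to the origin. This point is rational, and it is non-zero because $\mu(t,\lambda)>0$. We have
\[ \min_{\alpha\in\Sigma}(\alpha,\beta)=\|\beta\|^2,\qquad
\mu(t,\lambda)\leq(\beta,\lambda)\leq\|\beta\|\,\|\lambda\|\ . \]
Comparing $\lambda$ with an integral multiple of $\beta$, maximality forces equality on the right. Hence $\beta=c\lambda$ with $c>0$.

The vector $t$ has weight $d$ for $w$, so $(\alpha,w)=d$ for all $\alpha\in\Sigma$. By convexity $(\beta,w)=d$. Summation by parts and $\deg V=0$ now give
\[ d=c\,(\lambda,w)=c\sum_{j=1}^s(b_j-b_{j+1})\deg V_j\leq0\ . \]
This is a contradiction.
\end{proof}

\section{Lattices in motivic local systems}\label{sectB}
The following fact is standard. We include the argument because Theorem \ref{andre} depends on it.

\begin{lemma}\label{lattice}
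The monodromy of a motivic local system on a smooth connected complex variety $X$ preserves a lattice.
\end{lemma}
\begin{proof}
For a finitely generated group, the finite dimensional representations over $\Q$ with a stable lattice are closed under subquotients. They are also closed under extensions. Indeed, given $0\to A\to V\to B\to0$, choose a linear splitting and stable lattices $A_\Z$, $B_\Z$. For sufficiently divisible $n$, the lattice $\frac1nA_\Z\oplus B_\Z$ is preserved by a finite set of generators and their inverses.

Consider the constructible complexes on $X(\C)$ whose cohomology sheaves are local systems with a stable lattice on some dense Zariski open subset. By the above, they form a thick triangulated subcategory. It contains the Betti realizations of the twisted motives of smooth $X$-schemes, because these come from constructible complexes over $\Z$. Hence it contains the realization of every constructible Voevodsky motive over $X$.

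By construction \cite{IM}, the perverse sheaf underlying a Nori motivic sheaf is a subquotient of a perverse cohomology sheaf of such a realization. So our local system has a stable lattice on a dense Zariski open subset $U$. Finally, $\pi_1(U(\C))\to\pi_1(X(\C))$ is surjective.
\end{proof}

\end{document}
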